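\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Coman conjecture for the bidisc: a short proof]
{A short proof of the Coman conjecture for two poles in the bidisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kosi\'nski, Thomas and Zwonek proved that the Carath\'eodory, Green and
Lempert functions of the bidisc with two poles of equal weight coincide. We
give a short, self-contained proof. A standard separation argument provides
an inner product on $\CC^3$, and the required analytic disc is read off from
the singular values of diagonal matrices. The proof treats all positions of
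the poles at once and works in every polydisc.
\end{abstract}

\maketitle

\section{The problem and its background}

Consider a domain $D\subset\CC^n$, a finite non-empty set $P\subset D$ and
weights $\nu:P\to(0,\infty)$. The \emph{Lempert function} with these poles
and weights is
$$
l_D(z;P;\nu):=\inf\sum_{p\in P}\nu(p)\log|\lambda_p|,\qquad z\in D,
$$
where the infimum runs over all $\phi\in\OO(\DD,D)$ and $\lambda_p\in\DD$
with $\phi(0)=z$ and $\phi(\lambda_p)=p$ for $p\in P$. It majorizes the
\emph{pluricomplex Green function} $g_D(\cdot;P;\nu)$, the upper envelope of
the negative plurisubharmonic functions $u$ on $D$ which satisfy
$u(z)\leq\nu(p)\log\|z-p\|+O(1)$ near each $p\in P$.

For one pole in a convex domain the two functions agree, by Lempert's theorem
\cite{Lem}. Coman \cite{Com} obtained the same conclusion for two poles of
equal weight in the ball and conjectured it for arbitrary poles in bounded
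convex domains. This is too much to ask: there are counterexamples with two
poles of different weights \cite{CarWie}, and with four \cite{ThoTra} or
three \cite{Tho} poles of equal weight. For two poles of equal weight in the
bidisc the conjecture was supported by the computations of Wikstr\"om
\cite{Wik} and then proved by Kosi\'nski, Thomas and Zwonek \cite{KTZ}, who
showed that even the Carath\'eodory function equals the Lempert function.

Their proof constructs families of analytic discs with explicit left inverses
and shows that these account for a dense set of pairs of poles. To this end
the pairs are divided into regions, and an open-and-closed argument is
applied to a real-analytic parametrization, whose local injectivity has to be
checked. Kosi\'nski \cite{Kos} developed this method into a solution of the
three-point Nevanlinna-Pick problem in $\DD^n$.

Our purpose is to give a simpler proof, with no description of extremals, no
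division into cases and no density or connectedness argument. It uses only
the Schwarz lemma, linear algebra, and the separation of a point from a
closed convex cone in a finite-dimensional space.

There are two steps. The first (Lemma~\ref{lem:duality}) is Agler's duality
argument for the Pick problem. The second (Lemma~\ref{lem:nodes}) is the
contribution of this note. The idea of reaching analytic discs through
operators on a space of small dimension goes back to Agler's proof of
Lempert's theorem \cite{Agl}, and $3\times3$ kernels were applied to the
three-point problem in the bidisc by Agler and McCarthy \cite{AM3}. The
closest relatives of Lemma~\ref{lem:nodes} known to us are due to Cole and
Wermer \cite{CW} (see also Biswas \cite{Bis}). They give conditions under
which the diagonal contractions for an inner product on $\CC^3$ are exactly
the solvable data of a three-point problem in $\DD$. We need only an
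inclusion, and obtain it without such conditions.

\section{Carath\'eodory function, Nevanlinna-Pick problem, statement of the
result}

From now on there are two distinct poles $p,q$, both of weight one, and we
write $l_D(z;p;q)$ and $g_D(z;p;q)$. The corresponding \emph{Carath\'eodory
function} is
$$
c_D(z;p;q):=\sup\{\log|F(z)|:\ F\in\OO(D,\DD),\ F(p)=F(q)=0\}.
$$
If $F$ competes for $c_D$ and $\phi$ competes for $l_D$, then $F\circ\phi$
vanishes at the distinct points $\lambda_p,\lambda_q$, so
$|F(z)|\leq|\lambda_p\lambda_q|$ by the Schwarz lemma. Hence $c_D\leq l_D$.
The Green function lies between the two, because $\log|F|$ competes for
$g_D$.

\begin{theorem}\label{thm:main}
For every $n\geq1$ and all $p,q,z\in\DD^n$ with $p\neq q$,
$$
c_{\DD^n}(z;p;q)=l_{\DD^n}(z;p;q).
$$
\end{theorem}

The case $n=2$ is the main theorem of \cite{KTZ}. We allow any $n$, as in
\cite{Kos}, since the dimension plays no role in the proof.

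Throughout we use the $3\times3$ matrices
$$
T(x,y):=\diag(0,x,y),\qquad x,y\in\CC,
$$
and ${}^*$ denotes the conjugate transpose. The next lemma turns an
unsolvable Nevanlinna-Pick problem into an inner product. Both the statement
and the argument are special cases of Agler's (see \cite[Chapter~11]{AM}); we
write the proof out so that nothing has to be quoted.

\begin{lemma}\label{lem:duality}
Let $p,q\in\DD^n$ and $0<r<1$. Suppose that no $F\in\OO(\DD^n,\DD)$ satisfies
$F(0)=0$ and $F(p)=F(q)=r$. Then there is an inner product on $\CC^3$ whose
operator norm satisfies
$$
\|T(r,r)\|>1\quad\text{and}\quad\|T(p_j,q_j)\|<1,\quad j=1,\ldots,n.
$$
\end{lemma}

\begin{proof}
Put $T_j:=T(p_j,q_j)$, $W:=T(r,r)$, and let $e$ be the column vector with
entries $1,1,1$. The matrices
$$
\sum_{j=1}^n(\Gamma_j-T_j\Gamma_jT_j^*),\qquad \Gamma_1,\ldots,\Gamma_n\geq0,
$$
form a convex cone $\mathcal C$ of Hermitian $3\times3$ matrices. It is
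closed, because the trace of such a sum is at least
$\delta\sum_j\tr\Gamma_j$ for a fixed $\delta>0$, so that the $\Gamma_j$ stay
bounded along any convergent sequence in $\mathcal C$.

Suppose that $ee^*-Wee^*W^*$ is such a sum. Let
$(\zeta_1,\zeta_2,\zeta_3):=(0,p,q)$, $(w_1,w_2,w_3):=(0,r,r)$ and
$Z(z):=z_1I_3\oplus\dots\oplus z_nI_3$. Writing each $\Gamma_j$ as the Gram
matrix of three vectors in $\CC^3$ and stacking these vectors, we get
$u_1,u_2,u_3\in\CC^{3n}$ with
$$
1-w_i\bar w_k=\langle u_i,u_k\rangle
-\langle Z(\zeta_i)u_i,Z(\zeta_k)u_k\rangle,\qquad i,k=1,2,3.
$$
Thus the vectors $(1,Z(\zeta_k)u_k)$ have the same Gram matrix as the vectors
$(w_k,u_k)$, and some unitary operator
$V=\left(\begin{smallmatrix}A&B\\C&S\end{smallmatrix}\right)$ on
$\CC\oplus\CC^{3n}$ sends the former to the latter. Define holomorphic maps
on $\DD^n$ by
$$
u(z):=(I-SZ(z))^{-1}C,\qquad F(z):=A+BZ(z)u(z).
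$$
Then $u(\zeta_k)=u_k$ and $F(\zeta_k)=w_k$. Moreover $V(1,Zu)=(F,u)$, whence
$1-|F|^2=\|u\|^2-\|Zu\|^2\geq0$. As $F(0)=0$, we have $F\in\OO(\DD^n,\DD)$,
against the hypothesis.

We can therefore separate $ee^*-Wee^*W^*$ from $\mathcal C$ by a functional
$M\mapsto\tr(KM)$, with $K$ Hermitian. This means that
$$
e^*(K-W^*KW)e<0\quad\text{and}\quad K-T_j^*KT_j\geq0,\quad j=1,\ldots,n.
$$
Iteration gives $K\geq(T_1^*)^kKT_1^k\to0$, so $K\geq0$. Replace $K$ by
$K+\varepsilon I$ with $\varepsilon>0$ small. The first inequality persists,
while $K$ and all $K-T_j^*KT_j$ become positive definite. The inner product
$(v,v')\mapsto v'^{\,*}Kv$ is as required.
\end{proof}

\section{Properties of diagonal contractions on $\CC^3$}

We use the M\"obius distance $m(u,v):=|u-v|/|1-u\bar v|$ for all $u,v\in\CC$
with $|uv|<1$. For such a pair at least one factor in the numerator of
$$
1-m(u,v)^2=\frac{(1-|u|^2)(1-|v|^2)}{|1-u\bar v|^2}
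$$
is positive. Consequently, provided that $|uv|<1$,
\begin{equation}\label{eq:m}
m(u,v)\leq1\ \Rightarrow\ u,v\in\overline\DD,\qquad\quad
m(u,v)<1\ \Rightarrow\ u,v\in\DD.
\end{equation}

The following lemma locates the points at which our disc will pass through
the poles. What matters is that one pair $a,b$ serves all the strict
contractions $T(x,y)$, and hence all coordinates of the disc.

\begin{lemma}\label{lem:nodes}
Let $\CC^3$ carry an inner product for which $\rho:=1/\|T(1,1)\|<1$. Then
there are distinct $a,b\in\overline\DD$ with $|ab|=\rho$ such that, whenever
$\|T(x,y)\|<1$,
$$
\frac xa,\ \frac yb\in\DD\qquad\text{and}\qquad
m\Big(\frac xa,\frac yb\Big)<m(a,b).
$$
\end{lemma}

\begin{proof}
\emph{Singular values.} Let $K$ be the matrix of the inner product, so that
the adjoint of $T=T(x,y)$ is $T^\dagger=K^{-1}T^*K$. Let $G$ and $H$ be the
lower right $2\times2$ blocks of $K$ and $K^{-1}$, and let
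$\Lambda:=\diag(x,y)$. The first column of $T^\dagger T$ is zero and its
lower right block is $H\Lambda^*G\Lambda$. So the eigenvalues of
$T^\dagger T$ are $0$ and the eigenvalues
$\sigma_1=\|T\|^2\geq\sigma_2\geq0$ of this block. Taking its trace and
determinant, we see that
$$
Q(x,y):=\sigma_1+\sigma_2
$$
is a Hermitian form on $\CC^2$ and that $\sigma_1\sigma_2=\det(HG)|xy|^2$.

For $x=y=1$ the operator $E:=I-T$ has rank one, so
$I-T^\dagger T=E+E^\dagger T$ has rank at most two. Thus $1$ is an eigenvalue
of $T^\dagger T$, and since $\sigma_1=\rho^{-2}>1$ we get $\sigma_2=1$. This
shows that $\det(HG)=\rho^{-2}$. Hence, for all $x,y$,
\begin{equation}\label{eq:Q}
Q(x,y)\geq2\sqrt{\sigma_1\sigma_2}=\frac{2|xy|}\rho,
\end{equation}
and the inequality is strict when $x=y\neq0$.

\smallskip
\emph{Choice of $a$ and $b$.} We lower $Q$, without changing $Q(1,1)$, until
it touches the right-hand side of \eqref{eq:Q}. The quotient
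$$
\frac{Q(x,y)-2|xy|/\rho}{|x-y|^2}
$$
is a continuous map from the unit sphere of $\CC^2$ to $[0,+\infty]$, equal
to $+\infty$ exactly where $x=y$. It attains its minimum $t\geq0$ at a point
$(a,b)$ with $a\neq b$. By homogeneity, the Hermitian form
$\widetilde Q:=Q-t|x-y|^2$ satisfies
\begin{equation}\label{eq:touch}
\widetilde Q(x,y)\geq\frac{2|xy|}\rho\quad\text{on }\CC^2,
\qquad\text{with equality at }(a,b).
\end{equation}
If $b=0$, the positive semidefinite form $\widetilde Q$ would vanish at
$(a,0)$ and so be a multiple of $|y|^2$, which \eqref{eq:touch} forbids.
Likewise $a\neq0$. We may therefore rescale $(a,b)$ so that $|ab|=\rho$.

Put $X:=x/a$ and $Y:=y/b$; then $|XY|=|xy|/\rho=\sqrt{\sigma_1\sigma_2}$. By
\eqref{eq:touch},
$$
\widetilde Q(aX,bY)-2\re(X\bar Y)\geq2|XY|-2\re(X\bar Y)\geq0.
$$
The left-hand side is thus a positive semidefinite Hermitian form in $(X,Y)$.
It vanishes at $(1,1)$, so it equals $\kappa|X-Y|^2$ for a constant $\kappa$,
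and the choice $(X,Y)=(1,-1)$ gives $\kappa\geq1$. Substituting this into
$(1-\sigma_1)(1-\sigma_2)=1-Q(x,y)+|XY|^2$, we arrive at the identity
\begin{equation}\label{eq:key}
(1-\sigma_1)(1-\sigma_2)+t|x-y|^2=|1-X\bar Y|^2-\kappa|X-Y|^2.
\end{equation}

\smallskip
\emph{Conclusion.} For $x=y=1$ the left-hand side of \eqref{eq:key} is zero.
Multiplying by $|ab|^2$ we get $|1-a\bar b|^2=\kappa|a-b|^2$, that is,
$m(a,b)=\kappa^{-1/2}\leq1$. By \eqref{eq:m}, $a,b\in\overline\DD$.

If $\|T(x,y)\|<1$, then $\sigma_2\leq\sigma_1<1$. So $|XY|<1$ and the
left-hand side of \eqref{eq:key} is positive. Hence
$m(X,Y)<\kappa^{-1/2}=m(a,b)\leq1$, and $X,Y\in\DD$ by \eqref{eq:m}.
\end{proof}

\section{Proof of the equality $c_{\DD^n}=l_{\DD^n}$}

Both functions are invariant under automorphisms of $\DD^n$, so we take
$z=0$. Write $c:=c_{\DD^n}(0;p;q)$ and $l:=l_{\DD^n}(0;p;q)$. It remains to
prove that $l\leq c$. The Schwarz lemma, applied on a linear disc through
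$p$, gives $\exp c\leq\max_j|p_j|<1$. Fix any $r$ with $\exp c<r<1$.

There is no $F\in\OO(\DD^n,\DD)$ with $F(0)=0$ and $F(p)=F(q)=r$, for
otherwise the function $(r-F)/(1-rF)$ would give $c\geq\log r$. Take the
inner product provided by Lemma~\ref{lem:duality}; it satisfies
$1/\|T(1,1)\|<r$. Lemma~\ref{lem:nodes} then yields distinct
$a,b\in\overline\DD$ such that $0<|ab|<r$ and
$$
\frac{p_j}a,\ \frac{q_j}b\in\DD,\qquad
m\Big(\frac{p_j}a,\frac{q_j}b\Big)<m(a,b),\qquad j=1,\ldots,n.
$$
These conditions are strict inequalities, so they survive when $(a,b)$ is
replaced by $(sa,sb)$ with $s<1$ close to $1$. Thus we may assume that
$a,b\in\DD$.

For $\alpha\in\DD$ let
$m_\alpha(\lambda):=(\alpha-\lambda)/(1-\bar\alpha\lambda)$ be the involution
of $\DD$ exchanging $0$ and $\alpha$. The numbers
$\theta_j:=m_{p_j/a}(q_j/b)/m_a(b)$ lie in $\DD$, so the formula
$$
\phi_j(\lambda):=\lambda\,m_{p_j/a}\big(\theta_j\,m_a(\lambda)\big),
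\qquad j=1,\ldots,n,
$$
defines a disc $\phi\in\OO(\DD,\DD^n)$. It satisfies $\phi(0)=0$, $\phi(a)=p$
and $\phi(b)=q$. Therefore $l\leq\log|ab|<\log r$. Letting $r$ decrease to
$\exp c$ we obtain $l\leq c$, which proves Theorem~\ref{thm:main}. \qed

\end{document}
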